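# Utility maximization under closed constraints: a direct proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hu, Imkeller and Müller described the value function and an optimal strategy of an investor with closed, possibly nonconvex, trading constraints by means of a quadratic backward stochastic differential equation. We give a short proof of their theorem from textbook martingale theory. The value process solves the equation up to an increasing process, and stopping a minimizing sequence of strategies shows that this process vanishes. No existence or stability theorem for backward equations, no BMO martingale and no change of measure is needed. Exponential utility is treated first, then power and logarithmic utility.

**Introduction.** An investor trades on $[0,T]$ in an incomplete Brownian market, and her positions must stay in a closed set. The main result of Hu, Imkeller and Müller [8, Theorem 7] concerns exponential utility. It says that a certain quadratic backward stochastic differential equation (BSDE) has exactly one bounded solution, that this solution gives the value function, and that a nearest-point projection gives an optimal strategy. In Section 2 we prove this theorem under its original hypotheses. In Section 3 the same argument yields its analogue for power utility [8, Theorem 14]. Section 4 records the logarithmic case.

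The proof in [8] has two substantial inputs. Kobylanski's theorem [10] solves the BSDE, and the theory of BMO martingales gives uniqueness and admissibility. We replace each by an elementary estimate. For existence we start from the value process over bounded strategies, which satisfies the equation up to an increasing process $K$. Take a minimizing sequence and stop each strategy $p$ when $\int|p|^2\,ds$ reaches a level $N$. The cost incurred up to that time tends to zero in probability. But it is at least $K_T$ if the level is not reached, and at least of order $N$ if it is. Hence $K=0$. For admissibility we apply Doob's inequality to the square root of the investor's disutility. Uniqueness then follows from optimality.

Several alternatives to Kobylanski's proof are known. Tevzadze [14] uses a fixed point in BMO and a splitting of the terminal value, for twice differentiable generators. Briand and Elie [2] combine Malliavin calculus with BMO estimates. Barrieu and El Karoui [1] develop a stability theory for quadratic semimartingales. These methods reach generators that do not come from a control problem, which ours does not. For the theorem of [8], however, their approximation and stability arguments can all be omitted.

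Our framework is classical dynamic programming; see El Karoui [6]. The plan of decomposing the value process, minimizing the Hamiltonian pointwise and comparing with nearly optimal controls goes back to Davis [4], for compact control sets. Three later papers are particularly close. Lim and Quenez [11] show that the value process for exponential utility in a market with default is the maximal subsolution of a BSDE. Delbaen, Hu and Bao [5] obtain the corresponding decomposition for concave dynamic utilities, and remove the increasing process by convexity and weak compactness. Nutz [12] derives the equation for power utility under closed constraints, assuming that an optimal strategy exists. Steps 1 and 2 of our proof follow these models. The stopping argument of Step 3 is our main contribution: it needs neither compactness, nor convexity, nor an optimizer known in advance. The verification in Step 5 follows [8], except for the treatment of integrability. There the idea of taking a square root appears in Cheridito and Hu [3], who use it together with BMO estimates.

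## 1. Preliminaries and the market model

Let $W$ be an $m$-dimensional Brownian motion on $[0,T]$ and $(\mathcal F_t)$ its completed filtration. We write $\lambda$ for Lebesgue measure, $pz$ for the scalar product and $\mathcal E(M)=\exp(M-\frac12\langle M\rangle)$. The space $\mathcal H^\infty$ consists of the $\lambda\otimes P$-a.e. bounded predictable processes, and $\mathcal H^2$ of the predictable $Z$ with $E\int_0^T|Z|^2ds<\infty$. A process is of class D if its values at stopping times form a uniformly integrable family. "Increasing" is meant in the weak sense.

Besides Itô's formula, optional sampling and Doob's $L^2$ inequality, we use the following standard facts; see [7, Appendix] for (A) and [9, 13] for the others.

- **(A)** A family of random variables that is closed under pairwise minima contains a sequence decreasing to its essential infimum.
- **(B)** A submartingale whose expectation is right-continuous in time has a càdlàg modification.
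- **(C)** A càdlàg submartingale of class D is the sum of a martingale and an integrable predictable increasing process starting at $0$ (Doob–Meyer).
- **(D)** Every local martingale is a constant plus a stochastic integral with respect to $W$. In particular, it is constant if it has finite variation.
- **(E)** If $\zeta$ is bounded and predictable, then $\mathcal E(\int\zeta\,dW)$ is a martingale. Its supremum and that of its reciprocal have moments of all orders.

The market is that of [8]. It has a bond with zero interest and $d\le m$ stocks with
$$dS^i_t/S^i_t=b^i_t\,dt+\sigma^i_t\,dW_t .$$
The processes $b$ and $\sigma$ are bounded and predictable, and $\sigma\sigma^{tr}\ge\varepsilon I_d$ for some $\varepsilon>0$. Thus $\theta=\sigma^{tr}(\sigma\sigma^{tr})^{-1}b$ satisfies $|\theta|\le k$ for a constant $k$. After a change on a null set, these bounds hold everywhere.

Positions $\pi$ are restricted to a nonempty closed set $\tilde C\subset\mathbb R^{1\times d}$. We work with $p=\pi\sigma$, which takes values in the closed set $C_t=\tilde C\sigma_t$. A *strategy* is a predictable process $p$ with $p_t\in C_t$ $\lambda\otimes P$-a.e. and $\int_0^T|p|^2ds<\infty$ a.s. Let $\mathcal B$ be the set of bounded strategies. We fix $\bar\pi\in\tilde C$ and put $\bar p=\bar\pi\sigma\in\mathcal B$.

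Let $\Pi_{C_t}(a)$ be the set of points of $C_t$ nearest to $a$. Suppressing $(t,\omega)$, define
$$
h(p,z)=\tfrac12|p|^2-p(z+\theta),\qquad
H(z)=\min_{p\in C}h(p,z)=\tfrac12\operatorname{dist}^2(z+\theta,C)-\tfrac12|z+\theta|^2 .
$$
The minimum is attained exactly on $\Pi_C(z+\theta)$. Completing squares gives
$$
h(p,0)\ge-\tfrac12k^2,\qquad h(p,z)\ge\tfrac14|p|^2-|z+\theta|^2. \tag{1}
$$
Since $\bar p\in C$, we also have
$$
|p|\le 2|z+\theta|+|\bar p|\qquad\text{for }p\in\Pi_C(z+\theta). \tag{2}
$$

## 2. Exponential utility

Let $\alpha>0$, and let the liability $F$ be bounded and $\mathcal F_T$-measurable. A strategy $p$ and an initial capital $x$ produce the wealth
$$X^p_t=x+\int_0^tp_s(dW_s+\theta_s\,ds).$$

**Definition 1.** The set $\mathcal A$ of admissible strategies consists of the strategies $p\in\mathcal H^2$ for which $\exp(-\alpha X^p)$ is of class D.

The value function is
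$$V(x)=\sup_{p\in\mathcal A}E\big[-\exp(-\alpha(X^p_T-F))\big].$$

**Theorem 2** ([8, Theorem 7]). *The BSDE*
$$
Y_t=F-\int_t^TZ_s\,dW_s-\int_t^Tf(s,Z_s)\,ds,\qquad t\in[0,T], \tag{3}
$$
*with*
$$
f(t,z)=-\frac\alpha2\operatorname{dist}^2\Big(z+\frac{\theta_t}\alpha,C_t\Big)+z\theta_t+\frac{|\theta_t|^2}{2\alpha},
$$
*has a unique solution $(Y,Z)\in\mathcal H^\infty\times\mathcal H^2$, and*
$$V(x)=-\exp(-\alpha(x-Y_0)).$$
*There is a predictable process $p^*$ with*
$$
p^*_t\in\Pi_{C_t}\Big(Z_t+\frac{\theta_t}{\alpha}\Big),\qquad t\in[0,T], \tag{4}
$$
*and every such process is admissible and optimal.*

**Proof.** Multiplying $\tilde C,F,x,p,Y,Z$ by $\alpha$ reduces the theorem to the case $\alpha=1$. The capital only contributes a factor $e^{-x}$, so we take $x=0$. Then $f=-H-\frac12|z|^2$, and we have to minimize $E[e^FL^p_T]$, where
$$
L^p_t=e^{-X^p_t}=\mathcal E\Big(-\int p\,dW\Big)_t\exp\Big(\int_0^th(p,0)\,ds\Big). \tag{5}
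$$

One computation is used throughout. Suppose that
$$
U_t=U_0+\int_0^tUZ\,dW+A_t, \tag{6}
$$
where $A$ is predictable, càdlàg and of finite variation. For every strategy $p$, the product rule gives
$$
d(L^pU)=L^p\,dK^p+L^pU(Z-p)\,dW,\qquad K^p_t=A_t+\int_0^tU\,h(p,Z)\,ds. \tag{7}
$$
By Itô's formula, if $U$ is bounded away from zero, then $(\log U,Z)$ solves (3) if and only if
$$
U_T=e^F\qquad\text{and}\qquad A_t=-\int_0^tU\,H(Z)\,ds. \tag{8}
$$

*Step 1: the value process.* For $p\in\mathcal B$ put
$$
J^p_t=E\big[e^FL^p_T/L^p_t\,\big|\,\mathcal F_t\big],\qquad J_t=\operatorname*{ess\,inf}_{p\in\mathcal B}J^p_t .
$$
By (5), (1) and (E), each $J^p$ is bounded, and
$$u:=e^{-\|F\|_\infty-k^2T/2}\le J_t\le J^{\bar p}_t .$$

Fix $t$. The variable $J^p_t$ depends only on the restriction of $p$ to $(t,T]$. Given $p,q\in\mathcal B$, the strategy equal to $p$ on $(t,T]\times\{J^p_t\le J^q_t\}$ and to $q$ elsewhere yields $J^p_t\wedge J^q_t$. By (A) there are $q^n\in\mathcal B$ with $J^{q^n}_t\downarrow J_t$. Following $p\in\mathcal B$ up to time $t$ and $q^n$ afterwards, we find for $s\le t$
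$$
L^p_sJ_s\le E[L^p_tJ^{q^n}_t\mid\mathcal F_s]\longrightarrow E[L^p_tJ_t\mid\mathcal F_s].
$$
So $L^pJ$ is a submartingale. Its expectation
$$
E[L^p_tJ_t]=\inf_{q\in\mathcal B}E\big[e^FL^p_tL^q_T/L^q_t\big]
$$
is increasing in $t$, and by (E) it is an infimum of continuous functions of $t$. It is therefore right-continuous.

By (B), applied to $L^{\bar p}J$, the process $J$ has a càdlàg modification $U$. It is bounded and satisfies
$$
U\ge u,\qquad U_T=e^F,\qquad U_0=\inf_{p\in\mathcal B}E[e^FL^p_T].
$$
For each $p\in\mathcal B$, the process $L^pU$ is a submartingale, of class D by (E).

*Step 2: the equation holds up to an increasing process.* Apply (C) to $L^{\bar p}U$, multiply by the continuous semimartingale $1/L^{\bar p}$, and use (D). This puts $U$ in the form (6), with $Z$ predictable and $\int_0^T|Z|^2ds<\infty$ a.s.

For $p\in\mathcal B$, formula (7) and (D) identify $\int L^p\,dK^p$ as the increasing process in the Doob–Meyer decomposition of $L^pU$. Hence $K^p$ is increasing, and
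$$
\inf_{p\in\mathcal B}E\int_0^TL^p\,dK^p=\inf_{p\in\mathcal B}E[e^FL^p_T]-U_0=0. \tag{9}
$$

Lemma 5 below provides a predictable $p^*\in\Pi_C(Z+\theta)$, which is a strategy by (2). Put
$$
K_t=K^{p^*}_t=A_t+\int_0^tU\,H(Z)\,ds .
$$
Then $K\le K^p$ for every strategy $p$. By dominated convergence, $K$ is the pathwise limit of $K^p$ along the bounded strategies $p^*\mathbf 1_{\{|p^*|\le n\}}+\bar p\,\mathbf 1_{\{|p^*|>n\}}$. So $K$ is increasing, with $K_0=0$.

*Step 3: the increasing process vanishes.* Let $(p^n)$ be a minimizing sequence in (9), and write $L^n,K^n$ for $L^{p^n},K^{p^n}$. Fix $N\in\mathbb N$ and set
$$
\tau_n=\inf\Big\{t:\int_0^t|p^n|^2ds\ge N\Big\}\wedge T .
$$
The inequalities of Doob and Cauchy–Schwarz give
$$
E\sup_{t\le\tau_n}|\log L^n_t|\le2\sqrt N+k\sqrt{NT}. \tag{10}
$$
Since $K^n$ is increasing,
$$
0\le K^n_{\tau_n}\le\Big(\sup_{t\le\tau_n}\frac1{L^n_t}\Big)\int_0^TL^n\,dK^n .
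$$
The first factor is bounded in probability by (10), and the second tends to $0$ in $L^1$. Thus $K^n_{\tau_n}\to0$ in probability.

If $\tau_n=T$, then $K^n_{\tau_n}\ge K_T$. If $\tau_n<T$, then $\int_0^{\tau_n}|p^n|^2ds=N$, and (1) gives
$$
K^n_{\tau_n}\ge\frac{uN}4-\xi,\qquad\text{where}\quad\xi=\sup_{t\le T}|A_t|+\int_0^TU|Z+\theta|^2ds<\infty .
$$
In both cases,
$$
\min\Big(K_T,\ \frac{uN}4-\xi\Big)\le K^n_{\tau_n}.
$$
The left side does not depend on $n$, so it is a.s. nonpositive. As $\xi$ does not depend on $N$, letting $N\to\infty$ gives $K_T\le0$. Hence $K=0$, which is (8). So $Y=\log U$ is bounded and $(Y,Z)$ solves (3).

*Step 4: square integrability.* We use the customary exponential estimate. Choose a constant $c$ with $|f(t,z)|\le c(1+|z|^2)$ and put $r=2c+2$. The drift of the bounded process $e^{rY}$ is
$$
re^{rY}\big(f(\cdot,Z)+\tfrac r2|Z|^2\big)\ge re^{rY}(|Z|^2-c).
$$
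Stop when $\int|Z|^2ds$ reaches $n$, take expectations and let $n\to\infty$. As $Y$ is bounded, we obtain $Z\in\mathcal H^2$.

*Step 5: optimality and uniqueness.* Now let $(Y,Z)\in\mathcal H^\infty\times\mathcal H^2$ be any solution of (3), and put $U=e^Y$. Then (6) and (8) hold, so in (7)
$$dK^p=U\big(h(p,Z)-H(Z)\big)\,dt\ge0 .$$
For $p\in\mathcal A$, the process $L^pe^Y$ is thus a local submartingale of class D, hence a submartingale. In particular $E[e^FL^p_T]\ge e^{Y_0}$.

Let $p^*$ be any predictable process satisfying (4); one exists by Lemma 5. It belongs to $\mathcal H^2$ by (2). Since $K^{p^*}=0$, the process $L^{p^*}e^Y$ is a positive local martingale, hence a supermartingale. As $Y$ is bounded, $E[L^{p^*}_\tau]$ is bounded over all stopping times $\tau$. Lemma 6 below gives $E\sup_tL^{p^*}_t<\infty$. Therefore $p^*\in\mathcal A$, the process $L^{p^*}e^Y$ is a martingale, and $E[e^FL^{p^*}_T]=e^{Y_0}$. This proves that $p^*$ is optimal and gives the formula for $V$.

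Finally, let $(Y',Z')\in\mathcal H^\infty\times\mathcal H^2$ be a second solution. Since $p^*\in\mathcal A$, the process $L^{p^*}e^{Y'}$ is a submartingale, whence
$$
L^{p^*}_te^{Y'_t}\le E[e^FL^{p^*}_T\mid\mathcal F_t]=L^{p^*}_te^{Y_t}.
$$
By symmetry $Y'=Y$. Then $\int(Z-Z')\,dW$ has finite variation, so $Z'=Z$. $\square$

**Remark 3.** The proof never shows that the sequence $(p^n)$ converges. This is why the shape of $\tilde C$ is irrelevant. It also shows that the supremum over bounded strategies already equals $V(x)$.

The dynamic form of the theorem [8, Proposition 9] follows at once.

**Proposition 4** (Dynamic principle). *For every stopping time $\tau\le T$ and every $\mathcal F_\tau$-measurable capital $\eta$,*
$$
\operatorname*{ess\,sup}_{p\in\mathcal A}E\big[-e^{-\alpha(\eta+X^p_T-X^p_\tau-F)}\,\big|\,\mathcal F_\tau\big]=-e^{-\alpha(\eta-Y_\tau)},
$$
*and $p^*$ attains the essential supremum.*

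**Proof.** In the normalization above, Step 5 and optional sampling give $E[e^FL^p_T/L^p_\tau\mid\mathcal F_\tau]\ge e^{Y_\tau}$, with equality for $p^*$. Multiply by $-e^{-\eta}$. $\square$

It remains to prove the two lemmas. The first is a classical selection result, for which bisection suffices.

**Lemma 5** (Measurable selection). *For every predictable $\mathbb R^m$-valued process $a$ there is a predictable process $a^*$ with $a^*_t\in\Pi_{C_t}(a_t)$ for all $(t,\omega)$. In particular, $\operatorname{dist}(a,C)=|a-a^*|$ is predictable.*

**Proof.** For a closed set $Q\subset\mathbb R^d$ let
$$\delta_Q=\inf\{|\pi\sigma-a|:\pi\in\tilde C\cap Q\},\qquad\inf\emptyset=\infty .$$
This process is predictable, because the infimum may be taken over a countable dense subset of $\tilde C\cap Q$. Since $|\pi\sigma|\ge\sqrt\varepsilon\,|\pi|$, the set $M(t,\omega)$ of minimizers of $|\pi\sigma-a|$ over $\tilde C$ is nonempty and closed. A compact cube $Q$ meets $M$ exactly on the predictable set $\{\delta_Q=\delta_{\mathbb R^d}\}$.

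Enumerate the closed dyadic cubes. Let $Q_0$ be the first cube of side $1$ that meets $M$. Let $Q_{n+1}$ be the first cube of side $2^{-n-1}$ inside $Q_n$ that meets $M$. The centres of these cubes are predictable and converge to a point $\pi^*\in M$. Take $a^*=\pi^*\sigma$. $\square$

**Lemma 6** (Maximal inequality). *For every strategy $p$, the process $L^p$ of (5) satisfies*
$$
E\sup_{t\le T}L^p_t\le4e^{k^2T}\sup_\tau E[L^p_\tau],
$$
*where $\tau$ runs over the stopping times with values in $[0,T]$.*

**Proof.** The process
$$
R_t=\sqrt{L^p_t}\,\exp\Big(\frac12\int_0^t|\theta|^2ds\Big)
=\mathcal E\Big(-\frac12\int p\,dW\Big)_t\exp\Big(\frac18\int_0^t|p-2\theta|^2ds\Big)
$$
is a positive continuous local submartingale. Stopped at $\tau_n=\inf\{t:R_t\ge n\}\wedge T$, it is a bounded submartingale. By Doob's inequality,
$$
E\sup_{t\le\tau_n}L^p_t\le E\sup_{t\le\tau_n}R_t^2\le4E[R_{\tau_n}^2]\le4e^{k^2T}E[L^p_{\tau_n}].
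$$
Let $n\to\infty$. $\square$

## 3. Power utility

Let $\gamma\in(0,1)$ and $x>0$. There is now no liability, and the constraint applies to the proportions of wealth held in the stocks. Every strategy $\rho$ in the sense of Section 1 is admissible, and its wealth is
$$X^\rho=x\,\mathcal E\Big(\int\rho\,(dW+\theta\,ds)\Big).$$
The value function is $\bar V(x)=\sup_\rho E[(X^\rho_T)^\gamma/\gamma]$.

**Theorem 7** ([8, Theorem 14]). *Equation (3) with $F=0$ and*
$$
f(t,z)=\frac{\gamma(1-\gamma)}2\operatorname{dist}^2\Big(\frac{z+\theta_t}{1-\gamma},C_t\Big)-\frac{\gamma|z+\theta_t|^2}{2(1-\gamma)}-\frac12|z|^2
$$
*has a unique solution $(Y,Z)\in\mathcal H^\infty\times\mathcal H^2$, and $\bar V(x)=\gamma^{-1}x^\gamma e^{Y_0}$. There is a predictable process $\rho^*$ with*
$$\rho^*_t\in\Pi_{C_t}\Big(\frac{Z_t+\theta_t}{1-\gamma}\Big),$$
*and every such process is an optimal strategy.*

The formula in [8] is stated without the normalizing factor $\gamma^{-1}$.

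**Proof.** Put $\beta=\gamma/(1-\gamma)$ and $p=(1-\gamma)\rho$. Form $\mathcal B$, $\bar p$ and $H$ with the constraint $(1-\gamma)\tilde C$. Then $f=\beta H-\frac12|z|^2$, and we have to maximize $E[L^p_T]$, where now
$$
L^p_t=(X^\rho_t/x)^\gamma=\mathcal E\Big(\beta\int p\,dW\Big)_t\exp\Big(-\beta\int_0^th(p,0)\,ds\Big). \tag{11}
$$
For $U$ as in (6), formula (7) becomes
$$
d(L^pU)=-\beta L^p\,dK^p+L^pU(Z+\beta p)\,dW,\qquad K^p_t=-\frac{A_t}\beta+\int_0^tU\,h(p,Z)\,ds. \tag{12}
$$
Condition (8) becomes $U_T=1$ and $A=\beta\int UH(Z)\,ds$. The latter again means that $K^{p^*}=0$ for $p^*$ minimizing $h(\cdot,Z)$.

Let $J^p_t=E[L^p_T/L^p_t\mid\mathcal F_t]$ and $J_t=\operatorname{ess\,sup}_{p\in\mathcal B}J^p_t$. By (11) and (1) we have $J^{\bar p}_t\le J_t\le e^{\beta k^2T/2}$, and $J^{\bar p}$ is bounded below by a constant $u>0$. Step 1, applied to the variables $-J^p_t$, gives a càdlàg modification $U$ of $J$ such that $-L^pU$ is a submartingale of class D for each $p\in\mathcal B$. Step 2, with (12) in place of (7), shows that $K^p$ and $K$ are increasing and that
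$$
\inf_{p\in\mathcal B}\beta E\int_0^TL^p\,dK^p=U_0-\sup_{p\in\mathcal B}E[L^p_T]=0 .
$$
In Step 3, replace $A$ by $A/\beta$ in the definition of $\xi$, and replace the bound in (10) by
$$\beta\big(2\sqrt N+k\sqrt{NT}\big)+\tfrac12\beta(1+\beta)N .$$
This bound is still independent of $n$, so $K=0$. Step 4 is unchanged. Existence follows.

Now let $(Y,Z)\in\mathcal H^\infty\times\mathcal H^2$ be any solution. By (12), $L^pe^Y$ is a positive local supermartingale, hence a supermartingale, for every strategy. Lemma 5 supplies $\rho^*$, which is a strategy by (2). For $p^*=(1-\gamma)\rho^*$, the process $L^{p^*}e^Y$ is a local martingale.

Choose $\gamma'\in(\gamma,1)$. By (1) and formula (11) with $\gamma'$ in place of $\gamma$, the process $(X^{\rho^*})^{\gamma'}$ is at most a constant times a positive local martingale. So the variables $L^{p^*}_\tau$ have uniformly bounded moments of order $\gamma'/\gamma>1$, and $L^{p^*}e^Y$ is a martingale. Therefore
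$$E[L^p_T]\le e^{Y_0}=E[L^{p^*}_T]$$
for every strategy. If $(Y',Z')$ is a second solution, then
$$L^{p^*}_te^{Y'_t}\ge E[L^{p^*}_T\mid\mathcal F_t]=L^{p^*}_te^{Y_t},$$
and uniqueness follows by symmetry as in Step 5. $\square$

## 4. Log utility

This case is already elementary in [8], and we include it for completeness. The wealth is as in Section 3, and the admissible strategies are those in $\mathcal H^2$. For these,
$$
E[\log X^\rho_T]=\log x-E\int_0^Th(\rho,0)\,ds\le\log x-E\int_0^TH(0)\,ds .
$$
Equality holds for the process $\rho^*\in\Pi_C(\theta)$ given by Lemma 5, which is bounded by (2). Hence $\rho^*$ is optimal, and the value function is
$$
\log x+\frac12E\int_0^T\big(|\theta_s|^2-\operatorname{dist}^2(\theta_s,C_s)\big)\,ds .
$$

## References

[1] Barrieu, P. and El Karoui, N. (2013). Monotone stability of quadratic semimartingales with applications to unbounded general quadratic BSDEs. *Ann. Probab.* **41** 1831–1863.

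[2] Briand, P. and Elie, R. (2013). A simple constructive approach to quadratic BSDEs with or without delay. *Stochastic Process. Appl.* **123** 2921–2939.

[3] Cheridito, P. and Hu, Y. (2011). Optimal consumption and investment in incomplete markets with general constraints. *Stoch. Dyn.* **11** 283–299.

[4] Davis, M. H. A. (1973). On the existence of optimal policies in stochastic control. *SIAM J. Control* **11** 587–594.

[5] Delbaen, F., Hu, Y. and Bao, X. (2011). Backward SDEs with superquadratic growth. *Probab. Theory Related Fields* **150** 145–192.

[6] El Karoui, N. (1981). Les aspects probabilistes du contrôle stochastique. *Lecture Notes in Math.* **876** 73–238. Springer, Berlin.

[7] Föllmer, H. and Schied, A. (2002). *Stochastic Finance: An Introduction in Discrete Time.* de Gruyter, Berlin.

[8] Hu, Y., Imkeller, P. and Müller, M. (2005). Utility maximization in incomplete markets. *Ann. Appl. Probab.* **15** 1691–1712.

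[9] Karatzas, I. and Shreve, S. E. (1991). *Brownian Motion and Stochastic Calculus*, 2nd ed. Springer, New York.

[10] Kobylanski, M. (2000). Backward stochastic differential equations and partial differential equations with quadratic growth. *Ann. Probab.* **28** 558–602.

[11] Lim, T. and Quenez, M.-C. (2008). Exponential utility maximization and indifference price in an incomplete market with defaults. arXiv:0811.4715.

[12] Nutz, M. (2012). The Bellman equation for power utility maximization with semimartingales. *Ann. Appl. Probab.* **22** 363–406.

[13] Revuz, D. and Yor, M. (1999). *Continuous Martingales and Brownian Motion*, 3rd ed. Springer, Berlin.

[14] Tevzadze, R. (2008). Solvability of backward stochastic differential equations with quadratic growth. *Stochastic Process. Appl.* **118** 503–515.
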